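\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonrotation of ancient flows at general shrinkers]{Nonrotation of ancient mean curvature flows asymptotic to general shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Haslhofer showed that the deviation of an ancient noncollapsed flow in $\R^4$ from its bubble-sheet has a constant, quantized leading term, so that the flow cannot rotate. This is now known for all round cylinders. We extend it to every smooth shrinker of bounded geometry, in any dimension and codimension. An ancient flow that converges backwards in time at some polynomial rate, however slow, has a time-independent leading profile, and in the slow case the decay exponent and the size of the profile are quantized. The assumption on the rate is automatic under a finite-order rigidity condition. We verify this condition for cylinders over nondegenerate shrinking surfaces and for all cylinders $\R^k\times S^{p_1}\times S^{p_2}$.
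\end{abstract}

\maketitle

\section{Introduction}

Singularities of the mean curvature flow are modeled on ancient solutions, and the analysis of an ancient solution starts from its tangent flow at $-\infty$. We study $n$-dimensional ancient flows $M_t\subset\R^N$, of arbitrary codimension, such that
\begin{equation}\label{tangent}
\lim_{\lambda\to0}\lambda M_{\lambda^{-2}t}=\sqrt{|t|}\,\Gamma
\end{equation}
with multiplicity one. Throughout, a flow is a unit-regular integral Brakke flow of finite entropy. A shrinker is a smooth properly embedded solution of $\vec H+\frac12x^\perp=0$ with \emph{bounded geometry}, meaning that it has bounded second fundamental form and a tubular neighborhood of uniform width. The main examples are the cylinders $\Gamma=\R^k\times\Sigma^m$ over closed embedded shrinkers. On a cylinder we write $x=(y,\vartheta)$ and, for a symmetric $k\times k$-matrix $Q$,
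\[
h_Q(y)=y^\top Qy-2\tr Q .
\]

On larger and larger balls, the renormalized flow $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ is the graph of a normal vector field $u(\cdot,\tau)$ over $\Gamma$, and $u\to0$ as $\tau\to-\infty$. This leaves open that $u$ keeps changing its shape, for instance by spinning within the $\R^k$-factor. For round cylinders this does not happen:

\begin{theorem}[{quantization at round cylinders \cite{DH,DZ,BL1}}]\label{thm_known}
If \eqref{tangent} holds with $\Gamma=\R^k\times S^m(\sqrt{2m})\subset\R^{n+1}$, then $|\tau|u\to h_Q\,x^\perp$ locally smoothly, for a constant symmetric matrix $Q$ with eigenvalues in $\{0,-\frac14\}$.
\end{theorem}

For noncollapsed flows in $\R^4$ this is the main theorem of Du--Haslhofer \cite{DH}, whose constant $-1/\sqrt8$ includes the factor $|x^\perp|=\sqrt2$. Du--Zhu \cite{DZ} treated all dimensions and removed the noncollapsing assumption. Bamler--Lai obtained expansions to all orders \cite{BL1} and then classified the flows \cite{BL2}. The round case is therefore settled. For \emph{closed} shrinkers, Choi--Hung \cite{CH} proved that $u$ has a limiting direction, which is a version of Thom's gradient conjecture. For nonround cylinders, Zhu \cite{Zhu} proved uniqueness of tangent flows when the space of Jacobi fields is as small as possible, but we are not aware of any counterpart of Theorem \ref{thm_known}.

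\begin{question}[rotation at general shrinkers]
Can an ancient flow rotate if its tangent flow at $-\infty$ is a nonround cylinder, or some other noncompact shrinker?
\end{question}

Let $\cH$ be the Gaussian $L^2$ space of normal fields on $\Gamma$, and let
\[
L=\Delta^\perp-\tfrac12\nabla^\perp_{x^\top}+\tfrac12+\textstyle\sum_{i,j}\langle A_{ij},\cdot\,\rangle A_{ij}.
\]
The neutral space $\cH_0=\ker L$ contains the space $\cR$ of rotation fields $(\Theta x)^\perp$, $\Theta\in\mathfrak{so}(N)$. On a nonround cylinder $\cH_0$ can contain Hermite polynomials of high degree. Its dynamics is then no longer a matrix Riccati equation, and it can be degenerate to high order. Nevertheless, we prove:

\begin{theorem}[quantization at general shrinkers]\label{thm_main}
Let $\Gamma$ be any shrinker of bounded geometry, and let $M_t$ be an ancient flow satisfying \eqref{tangent}. Suppose that for some $\gamma>0$ and all $R<\infty$ we have
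\begin{equation}\label{rate}
\sup_{\Gamma\cap B_R}|u(\cdot,\tau)|=O(|\tau|^{-\gamma}).
\end{equation}
Then exactly one of the following holds, where the convergence is locally smooth as $\tau\to-\infty$.
\begin{enumerate}
\item[(i)] $\bar M_\tau=\Gamma$ for all $\tau\ll0$.
\item[(ii)] $e^{-\mu\tau}u\to\Psi$, where $\mu>0$, $\Psi\neq0$ and $L\Psi=\mu\Psi$.
\item[(iii)] $|\tau|^{\alpha}u\to\Psi$, where $\alpha\in(0,1]$ is rational and $0\neq\Psi\in\cH_0\cap\cR^\perp$. The pair $(\alpha,\|\Psi\|_\cH)$ belongs to a finite set that depends only on $\Gamma$ and $\gamma$.
\end{enumerate}
\end{theorem}

No stability, integrability or nonresonance is assumed. The profile $\Psi$ does not depend on time, so the leading term of $u$ never rotates. On a cylinder, the eigenspaces of the matrix $\langle\partial_{y_i}\Psi,\partial_{y_j}\Psi\rangle_\cH$ play the role of the eigenspaces of $Q$.

We next remove the assumption \eqref{rate} for a class of shrinkers. Solving the equation for $u$ order by order in its neutral mode gives a formal vector field $V_2+V_3+\cdots$ on $\cH_0$, with $V_j$ homogeneous of degree $j$; see \eqref{center}. We call $\Gamma$ \emph{rigid of order} $q\geq2$ if, for some $c>0$,
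\[
|V_2(z)+\dots+V_q(z)|\geq c|z|^q\qquad\text{for all small }z\in\cH_0\cap\cR^\perp .
\]
This holds trivially if $\cH_0=\cR$.

\begin{theorem}[automatic rate]\label{thm_rate}
If $\Gamma$ is rigid of order $q$, then \eqref{tangent} implies \eqref{rate} with $\gamma=1/(q-1)$.
\end{theorem}

For a cylinder, write $E_\mu=\ker(L_\Sigma-\mu)$. We consider the condition
\begin{equation}\label{positive}
\int_\Sigma(|\vartheta|^2-2m+4j-4)|\psi|^2e^{-|\vartheta|^2/4}>0\quad\text{for } j\in\mathbb{N},\ j\geq2,\ 0\neq\psi\in E_{j/2}.
\end{equation}
It holds automatically if $m\leq2$, and also if $\Sigma$ is a round sphere.

\begin{theorem}[rigid cylinders]\label{thm_cyl}
Let $\Gamma=\R^k\times\Sigma^m$.
\begin{enumerate}
\item[(A)] Suppose that $\Sigma$ is rigid of finite order and satisfies \eqref{positive}, and that $E_{1/2}$ consists of translation fields. Then $\Gamma$ is rigid of finite order. If $E_0$ consists of rotation fields, then $\Gamma$ is rigid of order $2$.
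\item[(B)] If $\Sigma=S^{p_1}(\sqrt{2p_1})\times S^{p_2}(\sqrt{2p_2})\subset\R^{p_1+p_2+2}$, then $\Gamma$ is rigid of order $3$.
\end{enumerate}
\end{theorem}

Part (A) allows arbitrary resonances $E_{j/2}\neq0$ with $j\geq2$. We do not check its hypotheses for any particular nonround $\Sigma$. Part (B) gives explicit nonround examples. It is not a case of (A), since there $E_{1/2}$ contains more than translations. For $k=0$ the third order obstruction in (B) is due to Evans--Lotay--Schulze \cite{ELS} and Sun--Zhu \cite{SZ}. For round cylinders and for the cylinders of \cite{Zhu}, {\L}ojasiewicz inequalities, which are the substance of Theorem \ref{thm_rate}, are known from \cite{CM,Zhu}.

\begin{corollary}[nonexistence of rotating flows]\label{cor}
For $\Gamma$ as in {\rm(A)} or {\rm(B)}, every ancient flow satisfying \eqref{tangent} obeys one of {\rm(i)--(iii)}, with a finite set depending only on $\Gamma$. In case {\rm(B)} we have $\frac12\leq\alpha\leq1$.

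Suppose in case {\rm(A)} that $E_0$ consists of rotation fields, that $E_1$ is spanned by $\vartheta^\perp\neq0$, and that $E_{j/2}=0$ for $j\geq3$. Then $|\tau|u\to h_Q\,x^\perp$ for a constant symmetric matrix $Q$ with eigenvalues in $\{0,-1/b_\Sigma\}$, where
\[
b_\Sigma=4-2m+\frac{\int_\Sigma|\vartheta|^2|\vec H|^2e^{-|\vartheta|^2/4}}{\int_\Sigma|\vec H|^2e^{-|\vartheta|^2/4}}.
\]
\end{corollary}

For round spheres $b_\Sigma=4$, so the corollary contains Theorem \ref{thm_known}. Products of an ancient oval with a shrinker show that (iii) occurs, with $y$-dependent profiles, for nonround cross-sections.

Ideally, Theorem \ref{thm_main} would hold without \eqref{rate} for every $\Gamma$. We have not proved this. What remains open is convergence at no polynomial rate to a shrinker that is not rigid of any finite order. We also do not treat immersed or higher multiplicity tangent flows.

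\bigskip

The proof has three steps. First, a polynomial barrier and the extension-improvement scheme of Colding--Ilmanen--Minicozzi \cite{CIM} give a polynomial graphical radius. Second, we derive an ODE for the neutral mode to any prescribed order. The idea that pseudolocality suffices for this is the PDE-ODI principle of Bamler--Lai \cite{BL1}; we give a direct version for general $\Gamma$. The ODE is the gradient flow of a power series that is only formal. Third, we use \eqref{rate} to bound the gradient from below, which allows us to replace the series by a polynomial. The finite-dimensional theorem of Choi--Hung \cite{CH}, which builds on Kurdyka--Mostowski--Parusi\'nski \cite{KMP}, then applies.

Theorem \ref{thm_cyl} rests on an identity in the spirit of the Pohozaev identity of Giga--Kohn \cite{GK}. Close relatives are the radial obstruction of Fang--Li for Ricci shrinkers, see \cite{Li}, and the analogue of $b_\Sigma$ for the semilinear heat equation in \cite{MRS}.

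\section{The proof}

All integrals over submanifolds carry the weight $e^{-|x|^2/4}$. We write $F(M)=\int_M1$, $\phi=\vec H+\frac12x^\perp$, $\jx=(1+|x|^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_\cH$, and $\mathcal{P}_0$ is the projection to $\cH_0$. By Huisken's monotonicity formula, the entropy of our flows is at most that of $\Gamma$.

Interior estimates for the flow $\sqrt{|t|}\,\Gamma$ bound all derivatives of $A$. By the shrinker equation and its derivative, $x^\perp$ and $A(x^\top,\cdot)$ are bounded with all their derivatives. Fix $\eta>0$ small. Wherever $\bar M_\tau$ is the graph of a field $u$ with $C^2$ norm at most $\eta$, we thus have
\begin{equation}\label{pde}
\partial_\tau u=\cM(u)=g_u^{ij}\nabla_i\nabla_ju-\tfrac12\nabla_{x^\top}u+b(x,u,\nabla u)=Lu+\cN(u).
\end{equation}
Here $g_u$ is the induced metric, $b(x,0,0)=0$, and $\cN$ vanishes to second order in $(u,\nabla u,\nabla^2u)$. The functions $g_u^{ij}$, $b$ and $\cN$ have bounded derivatives of all orders. The component of $\cM(u)$ normal to the graph is $\phi$. Absorbing the gradient term, we get
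\begin{equation}\label{subsol}
\mathcal{D}|u|^2\leq C_0|u|^2,\qquad\text{where }\mathcal{D}=\partial_\tau-g_u^{ij}\nabla_i\nabla_j+\tfrac12\nabla_{x^\top}.
\end{equation}

Let $\mathcal{L}=\Delta-\frac12\nabla_{x^\top}$. Since $\mathcal{L}|x|^2=2n-|x|^2$, integration by parts gives
\begin{equation}\label{poincare}
\int_\Gamma|x|^2\psi^2\leq C\int_\Gamma(\psi^2+|\nabla\psi|^2).
\end{equation}
In particular, $L$ has discrete spectrum. Let $\cT$ be the space of smooth normal fields all of whose derivatives grow at most polynomially.

\begin{lemma}[polynomial growth]\label{lem_growth}
If $v,|\nabla v|$ are in Gaussian $L^2$ and $(L-\mu)v\in\cT$, then $v\in\cT$.
\end{lemma}

\begin{proof}
Kato's inequality gives $\mathcal{L}|v|\geq-C|v|-C\jx^l$ for some $l$. If $l'$ and then $R$ are large, the function $W=\Lambda|x|^{l'}$ satisfies $\mathcal{L}W\leq-CW-C\jx^l$ outside $B_R$ for every $\Lambda\geq1$. Choose $\Lambda$ such that $W>|v|$ on $\partial B_R$. Let $\psi=(|v|-W)_+$ outside $B_R$ and $\psi=0$ inside. Then $\int|\nabla\psi|^2\leq C\int\psi^2$, so \eqref{poincare} gives $R^2\int\psi^2\leq C'\int\psi^2$ with $C'$ independent of $R$. Hence $\psi=0$ for $R$ large. Elliptic estimates on balls of radius $\jx^{-1}$ bound the derivatives.
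\end{proof}

Thus eigenfields lie in $\cT$, and $L$ is invertible on $\cT\cap\cH_0^\perp$. Consequently, there are unique homogeneous polynomials $\Phi_j:\cH_0\to\cT\cap\cH_0^\perp$ and $V_j:\cH_0\to\cH_0$ of degree $j\geq2$ such that, as formal power series,
\begin{equation}\label{center}
\cM(\Phi(z))=D\Phi(z)V(z),\qquad\Phi(z)=z+\sum_{j\geq2}\Phi_j(z),\quad V=\sum_{j\geq2}V_j .
\end{equation}
Indeed, in degree $j$ this equation says that $V_j-L\Phi_j$ equals an expression in lower order terms.

Any integral identity for graphs of small compactly supported fields can be Taylor expanded, and the resulting multilinear identities extend to $\cT$ by cutting off. Hence such identities can be evaluated formally at $u=\Phi(z)$. Define the formal series $f(z)=F(\Gamma)-F(\operatorname{graph}\Phi(z))$. The first variation of $F$ at the graph of $u$ in direction $v$ is $-\int_\Gamma\langle(I+O(|u|+|\nabla u|))\cM(u),v\rangle$. So \eqref{center} gives $\nabla f=(I+O(z))V$. In particular, $f=f_3+f_4+\cdots$ and $V_2=\nabla f_3$.

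Given $J\geq2$, we from now on truncate $\Phi$ and $V$ at degree $J$, and $f$ at degree $J+1$. Then
\begin{equation}\label{gradient}
\nabla f=(I+O(|z|))V+O(|z|^{J+1}).
\end{equation}
Similarly, for a polynomial vector field $Y$ on $\R^N$, the Taylor polynomial of degree $J$ of $\int_{\operatorname{graph}\Phi(z)}\langle\phi,Y\rangle$ equals
\begin{equation}\label{pairing}
\langle V(z),Y^\perp\rangle_\cH+O(|z||V(z)|+|z|^{J+1}).
\end{equation}
We also recall the Bochnak--{\L}ojasiewicz inequality \cite[Lemma 4.3]{KMP}. It states that every analytic function with $f(0)=0$ satisfies, near the origin,
\begin{equation}\label{BL}
|f(z)|\leq C|z||\nabla f(z)|.
\end{equation}

\bigskip

We turn to the flow. Call $\bar M_\tau$ \emph{$\eps$-graphical in $B_R$} if there is a normal field $u$ on $\Gamma\cap B_R$ with $\|u\|_{C^2}\leq\eps$ whose graph consists of regular multiplicity one points of the flow and contains $\bar M_\tau\cap B_{R-1}$. The next lemma is standard, compare \cite{CIM} and \cite[Section 3]{BL1}.

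\begin{lemma}[extension]\label{lem_ext}
There are $\eps_1>0$ and $R_1<\infty$ such that if $\bar M_\tau$ is $\eta$-graphical in $B_R$ with $|u|\leq\eps_1$, then $\bar M_{\tau+1/2}$ is $\eta$-graphical in $B_{e^{1/4}(R-R_1)}$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\eps_1\to0$ and $R_1\to\infty$. View them as unrescaled flows on $[-1,-e^{-1/2}]$, and translate a point where the conclusion fails to the origin. The corresponding translates of $\sqrt{|t|}\,\Gamma$ subconverge to a smooth flow $\Gamma_t$ of bounded geometry. If $\Gamma_t$ is empty, then the counterexamples also leave every compact set, by the monotonicity formula, which is a contradiction.

If not, then at $t=-1$ they converge to $\Gamma_{-1}$ in $C^1_{\rm loc}$. By pseudolocality \cite[Theorem 1.5 and Remark 1.6]{INS}, they remain graphs with small gradient over $\Gamma_t$ on compact sets for a definite time. Their limit is a bounded graph with zero initial data, so it vanishes by the maximum principle. By local regularity \cite{White}, the convergence is smooth after the initial time. Finitely many repetitions give smooth convergence at $t=-e^{-1/2}$, again a contradiction.
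\end{proof}

Fix $d\geq C_0+10$ with $0.9^d\leq\eps_1$. Since $x^\perp$ and $\nabla^2|x|^2$ are bounded on $\Gamma$, we can then fix $R_0\geq1$ such that
\begin{equation}\label{supersol}
\mathcal{D}\big(e^{-2\tau}|x|^{2d}\big)\geq(d-3)e^{-2\tau}|x|^{2d}\qquad\text{for }|x|\geq R_0 .
\end{equation}
We set $\omega(\tau)=\sup_{\Gamma\cap B_{R_0}}|u(\cdot,\tau)|$.

\begin{proposition}[graphical radius]\label{prop_radius}
There is $\eps_0\in(0,\eta)$ with the following property. Suppose that $\bar M_\tau$ is $\eps_0$-graphical in $B_{1/\eps_0}$ for all $\tau\leq\tau_0$. Let $\delta:(-\infty,\tau_0]\to(0,\eps_0]$ be a Lipschitz function with $\omega\leq\delta$ and $\dot\delta\geq-\delta$. Then $\bar M_\tau$ is $\eta$-graphical in $B_{\rho(\tau)}$, where $\rho=\delta^{-1/d}$, and
\[
|\nabla^\ell u|\leq C_\ell\,\delta\,\jx^{d+\ell}\qquad\text{in }B_{\rho/2}\text{ for all }\ell\geq0 .
\]
\end{proposition}

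\begin{proof}
Fix $\tau$, and for $s\leq\tau$ set $\epsilon(s)=\delta(\tau)e^{\tau-s}\geq\omega(s)$ and $R(s)=\epsilon(s)^{-1/d}$. We claim that $\bar M_s$ is $\eta$-graphical in $B_{R(s)}$, with
\begin{equation}\label{barrier}
|u(x,s)|\leq\epsilon(s)\max(1,|x|)^d .
\end{equation}
Let $s_0\leq\tau$ be the time with $\epsilon(s_0)=\eps_0$. For $s\leq s_0$ the claim holds by assumption.

Suppose it holds up to some time $s_1\geq s_0$, and let $s\in[s_1,s_1+\frac12]$, $s\leq\tau$. At time $s-\frac12$ we have $|u|\leq0.9^d\leq\eps_1$ in the ball of radius $0.9R(s-\frac12)$. If $\eps_0$ is small, then
\[
e^{1/4}\big(0.9R(s-\tfrac12)-R_1\big)\geq R(s),
\]
so $\bar M_s$ is $\eta$-graphical in $B_{R(s)}$ by Lemma \ref{lem_ext} (extension). The bound \eqref{barrier} holds in $B_{R_0}$ since $\omega\leq\epsilon$, and on $\partial B_{R(s)}$ since its right hand side equals $1$ there. By \eqref{subsol}, \eqref{supersol} and the maximum principle, it also holds in between. The claim follows by induction.

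Finally, we view \eqref{pde} as a linear system for $u$ and apply interior estimates on parabolic balls of radius $\jx^{-1}$. On this scale the drift term is bounded. This gives the derivative bounds.
\end{proof}

In the setting of the proposition, call a family of fields $w(\tau)$ \emph{tame} if for every $\ell$ it satisfies $|\nabla^\ell w|\leq C_\ell\,\delta\jx^{d_\ell}$ on $\Gamma$, for some $C_\ell$ and $d_\ell$. For tame $w$, all $l,\ell\geq0$, $a\geq1$ and $\theta>0$, we have
\begin{equation}\label{interp}
\|w\|\leq C\delta^a\quad\Longrightarrow\quad\|\jx^l\nabla^\ell w\|\leq C'\delta^{a-\theta}.
\end{equation}
By the Sobolev inequality, the same bound holds for local $C^\ell$ norms. To prove \eqref{interp}, cover $\Gamma$ by unit balls $B$ with bounded overlap. For small $\theta'$ and large $\ell'$, use
\[
\|\nabla^\ell w\|_{L^2(B)}\leq C\|w\|_{L^2(B)}^{1-\theta'}\|w\|_{H^{\ell'}(B)}^{\theta'}.
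\]
The weight varies by at most a factor $e^{C\jx}$ on each ball, and $e^{C\jx/\theta'}$ times any polynomial has finite Gaussian integral. Summing with H\"older's inequality therefore gives $\|\jx^l\nabla^\ell w\|\leq C\|w\|^{1-\theta'}\delta^{\theta'}$.

Let $\chi$ be a smooth cutoff function of $|x|/\rho(\tau)$ that equals $1$ in $B_{\rho/4}$ and vanishes outside $B_{\rho/2}$. Then $\hat u=\chi u$ is tame. Let $\cN_J$ be the Taylor polynomial of $\cN$ of degree $J$, so that $\cN_1=0$. If also $\dot\delta\leq a\delta$, then
\begin{equation}\label{truncated}
\|\partial_\tau\hat u-\chi\cM(u)\|+\|\chi\cM(u)-L\hat u-\cN_J(\hat u)\|\leq C(J,a)\,\delta^{J+1}.
\end{equation}
Indeed, in $B_{\rho/4}$ this is Taylor's theorem. Outside $B_{\rho/4}$ all terms grow polynomially, and $e^{-c\rho^2}$ is smaller than any power of $\delta$.

The next proposition does not require the flow to converge to $\Gamma$. This will allow us to apply it to rotated flows.

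\begin{proposition}[spectral ODE]\label{prop_ode}
For every $J\geq3$ there are $\beta,\eps>0$ and $C<\infty$ with the following property. Suppose that $\bar M_\tau$ is $\eps$-graphical in $B_{1/\eps}$ for all $\tau\leq0$, and set
\[
\delta(\tau)=\max\Big\{\eps_0e^{\beta\tau},\ \sup_{s\leq0}e^{-\beta|s-\tau|}\omega(s)\Big\},\qquad z=\mathcal{P}_0\hat u .
\]
Then for $\tau\leq0$ we have
\begin{gather}
C^{-1}|z|\leq\delta\leq C(|z|+e^{\beta\tau}),\qquad\|\hat u-z\|\leq C\delta^2,\label{size}\\
|\dot z-V(z)|\leq C\delta^J\quad\text{almost everywhere},\label{ode}\\
|F(\Gamma)-F(\bar M_\tau)-f(z)|\leq C\delta^J,\qquad|V(z)|\leq C\|\phi\|_{L^2(\bar M_\tau)}+C\delta^J.\label{energy}
\end{gather}
\end{proposition}

\begin{proof}
Let $\mu_0$ be the smallest absolute value of a nonzero eigenvalue of $L$, and choose $\beta=\min(1,\mu_0)/(2J+2)$. The constants below do not depend on $\eps\leq\eps_0$. We have $|\dot\delta|\leq\beta\delta$, so Proposition \ref{prop_radius} (graphical radius) applies. In particular $|z|\leq C\delta$, and
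\[
w=\hat u-\Phi(z)\in\cH_0^\perp
\]
is tame. Set $E=\cN_J(\hat u)-\cN_J(\Phi(z))$. By \eqref{center} and \eqref{truncated},
\[
\partial_\tau\hat u=Lw+D\Phi(z)V(z)+E+O(\delta^{J+1})\quad\text{in }\cH .
\]
We project this to $\cH_0$, and then subtract $D\Phi(z)\dot z$ from it. This gives
\begin{equation}\label{w_eq}
|\dot z-V(z)|+\|(\partial_\tau-L)w\|\leq C\|E\|+C\delta^{J+1}.
\end{equation}

Suppose that $\|w\|\leq C\delta^a$, which is true for $a=1$. Since
\[
|E|\leq C\delta\jx^l(|w|+|\nabla w|+|\nabla^2w|)
\]
for some $l$, \eqref{interp} gives $\|E\|\leq C\delta^{a'}$, where $a'=\min(a+\frac12,J+1)$. We integrate the stable part of $w$ from $-\infty$ and the unstable part from $0$, and get
\[
\|w(\tau)\|\leq Ce^{\mu_0\tau}+C\int_{-\infty}^0e^{-\mu_0|s-\tau|}\delta(s)^{a'}ds\leq C\delta(\tau)^{a'}.
\]
The last step uses $\delta(s)\leq e^{\beta|s-\tau|}\delta(\tau)$, $\delta\geq\eps_0e^{\beta\tau}$ and $\beta a'\leq\mu_0/2$. After finitely many steps we obtain $\|w\|+\|E\|\leq C\delta^{J+1}$. This proves \eqref{ode} and $\|\hat u-z\|\leq C\delta^2$.

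The same computation gives $\mathcal{P}_0(\chi\cM(u))=V(z)+O(\delta^{J+1})$. Since $|\cM(u)|\leq C|\phi|$, the second estimate in \eqref{energy} follows. For the first one, the entropy bound gives $F(\bar M_\tau)=F(\operatorname{graph}\hat u)+O(\delta^J)$. We Taylor expand the right hand side and replace $\hat u$ by $\Phi(z)$, which costs $O(\delta^J)$ by \eqref{interp}.

It remains to bound $\delta$ from above. By \eqref{interp} and \eqref{ode} we have
\[
\omega\leq C|z|+C\delta^{3/2},\qquad|\dot z|\leq C\delta^{3/2}.
\]
By the definition of $\delta$, and since $\omega\leq\eps$, for all $s\leq0$ we also have
\[
\delta(s)^{3/2}\leq\eps^{1/2}\delta(s)+e^{\beta s}\leq\big(\eps^{1/2}\delta(\tau)+e^{\beta\tau}\big)e^{\beta|s-\tau|}.
\]
Integrating $\dot z$ between $\tau$ and $s$, we infer that
\[
e^{-\beta|s-\tau|}\omega(s)\leq C|z(\tau)|+C\eps^{1/2}\delta(\tau)+Ce^{\beta\tau}.
\]
We take the supremum over $s$ and choose $\eps$ small enough to absorb the middle term.
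\end{proof}

We will use the following special case of the theorem of Choi--Hung on perturbed gradient flows. In their notation, $t=-\tau$ and $\alpha=1/(\ell_*-2)$.

\begin{theorem}[{perturbed gradient flows \cite[Theorem 7.1]{CH}}]\label{thm_CH}
Let $f\not\equiv0$ be a polynomial on a Euclidean space with $f=O(|z|^3)$. There is a finite set $\mathcal{Z}(f)\subset(\mathbb{Q}\cap(0,1])\times(0,\infty)$ with the following property. Suppose that, for some $c,C,\gamma>0$ and all $\tau\ll0$, a smooth curve $z(\tau)$ satisfies
\[
c|\tau|^{-1}\leq|z|\leq C|\tau|^{-\gamma},\qquad|\dot z-\nabla f(z)|\leq C|z||\nabla f(z)|.
\]
Then $|\tau|^\alpha z(\tau)\to\Psi$ as $\tau\to-\infty$, for some $\alpha$ and $\Psi$ with $(\alpha,|\Psi|)\in\mathcal{Z}(f)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $\gamma\leq1$. Choose $J$ with $J\gamma\geq3+1/\gamma$. After a shift of $\tau$, Proposition \ref{prop_ode} (spectral ODE) applies. It gives $z\to0$ and $|\dot z|\leq C(|z|^2+e^{2\beta\tau})$.

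\emph{The slow case.} Suppose that $|z(\tau_1)|>e^{\beta\tau_1}$ for arbitrarily negative $\tau_1$. At very negative times with $|z|\geq e^{\beta\tau}$ we have $|\dot z|\leq C|z|^2\leq\frac\beta2|z|$. Hence the inequality $|z|\geq e^{\beta\tau}$ persists backwards in time. For $\tau\ll0$ we conclude that $\delta\leq C|z|$ and $|\dot z|\leq C|z|^2$. Together with \eqref{rate}, this gives
\begin{equation}\label{twosided}
c|\tau|^{-1}\leq|z|\leq C|\tau|^{-\gamma}.
\end{equation}
By \eqref{gradient} and \eqref{ode},
\begin{equation}\label{almost}
|\dot z-\nabla f(z)|\leq C|z||\nabla f(z)|+C|z|^J .
\end{equation}
We have to remove the last term. Note that \eqref{almost} implies $\frac{d}{d\tau}f(z)\geq\frac12|\dot z|^2-C|z|^{2J}$. By \eqref{twosided}, there is a time $\tau'=-C'|\tau|^{1/\gamma}<\tau$ with $|z(\tau')|\leq\frac12|z(\tau)|$. The Cauchy--Schwarz inequality and our choice of $J$ then give
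\[
f(z(\tau))\geq\frac{|z(\tau)-z(\tau')|^2}{2|\tau'|}-C|\tau|^{1-2J\gamma}\geq c|\tau|^{-2-1/\gamma}.
\]
By \eqref{BL} it follows that $|z||\nabla f(z)|\geq c|\tau|^{-2-1/\gamma}\geq|z|^J$ for $\tau\ll0$. Therefore
\begin{equation}\label{angle}
|\dot z-\nabla f(z)|\leq C|z||\nabla f(z)|.
\end{equation}
The curve $z$ is locally Lipschitz. Since $\nabla f(z)\neq0$, mollifying it on a fine enough scale preserves \eqref{twosided} and \eqref{angle}, up to constants. So Theorem \ref{thm_CH} (perturbed gradient flows) yields $|\tau|^\alpha z\to\Psi$ with $(\alpha,|\Psi|)\in\mathcal{Z}(f)$. The polynomial $f$ depends only on $\Gamma$ and $\gamma$. By \eqref{size} and \eqref{interp}, we also have $|\tau|^\alpha u\to\Psi$ locally smoothly.

To see that $\Psi\perp\cR$, apply \eqref{pairing} to $Y=\Theta x$. The integral vanishes since $F$ is rotation invariant. Thus the $\cR$-component of $\dot z$ is bounded by $C|z||\dot z|$. The curve $z$ has finite length, by \eqref{angle} and the {\L}ojasiewicz gradient inequality for $f$. Hence the $\cR$-component of $z(\tau)$ is at most
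\[
C\sup_{s\leq\tau}|z(s)|\int_{-\infty}^\tau|\dot z|=o(|\tau|^{-\alpha}).
\]
This proves (iii).

\emph{The fast case.} Otherwise, \eqref{size} gives $\omega\leq Ce^{a\tau}$ with $a=\beta$. Whenever such a bound holds for some $a>0$, set
\[
\Lambda=\sup_{\tau\leq\tau_0}e^{-a\tau}\omega(\tau),
\]
where $\tau_0\ll0$. If $\Lambda=0$, then Proposition \ref{prop_radius} (graphical radius) applies with arbitrarily small constant $\delta$, and (i) follows.

If $\Lambda>0$, we use $\delta=\Lambda e^{a\tau}$. By \eqref{truncated} we have $\|(\partial_\tau-L)\hat u\|\leq C\delta^2$. Integrating in the eigenspaces of $L$, we obtain eigenfields $\Psi_\mu$ such that
\[
\hat u=\sum_{a\leq\mu<2a}e^{\mu\tau}\Psi_\mu+O(|\tau|e^{2a\tau})\quad\text{in }\cH .
\]
The remainder is tame, so it is $O(e^{7a\tau/4})$ in $C^\infty_{\rm loc}$ by \eqref{interp}. If $\Psi_\mu\neq0$ for some $\mu\leq\frac32a$, then the smallest such $\mu$ gives (ii). If not, then $\omega\leq Ce^{3a\tau/2}$, and we repeat the argument with $\frac32a$ in place of $a$.

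Unless (i) or (ii) has occurred, $a$ eventually exceeds the largest eigenvalue of $L$. Duhamel's formula from $-\infty$ then gives $\|\hat u\|\leq C\delta^2$, and so $\omega\leq C\delta^{3/2}$, with $C$ independent of $\tau_0$ and $\Lambda$. Thus $\Lambda\leq C\Lambda^{3/2}e^{a\tau_0/2}$. Since $\Lambda$ stays bounded as $\tau_0\to-\infty$, this forces $\Lambda=0$ for $\tau_0\ll0$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate}]
Take $J=q+1$. Choose a subspace $\mathfrak m\subset\mathfrak{so}(N)$ that $\Theta\mapsto(\Theta x)^\perp$ maps isomorphically onto $\cR$. For small $r$, and after a shift of $\tau$, Proposition \ref{prop_ode} (spectral ODE) applies to all the flows $e^\Theta\bar M_\tau$ with $\Theta\in\mathfrak m$ and $|\Theta|\leq r$. The resulting quantities $\delta_\Theta(\tau)$ and $z_\Theta(\tau)$ are continuous in $\Theta$.

As $\tau\to-\infty$, these flows converge to $e^\Theta\Gamma$, which on compact sets is the graph of $(\Theta x)^\perp+O(|\Theta|^2)$. Hence $\delta_\Theta\leq Cr$ for $\tau\ll0$. Using tameness to control the tails, we get
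\[
\limsup_{\tau\to-\infty}\sup_{|\Theta|\leq r}|z_\Theta(\tau)-(\Theta x)^\perp|=o(r)\qquad\text{as }r\to0 .
\]
Fix $r$ small. By degree theory, for each $\tau\ll0$ there is some $\Theta$ such that $z=z_\Theta(\tau)$ is orthogonal to $\cR$.

For this $z$ we have $|V(z)|\geq c|z|^q$. By \eqref{size} it follows that $\delta_\Theta^J\leq C|z||V(z)|+Ce^{\beta\tau}$. Now \eqref{energy}, \eqref{gradient} and \eqref{BL} give
\[
|V(z)|\leq C\|\phi\|_{L^2}+Ce^{\beta\tau},\qquad F(\Gamma)-F(\bar M_\tau)\leq C|V(z)|^{1+1/q}+Ce^{\beta\tau}.
\]
Both $F$ and $\|\phi\|_{L^2}$ are rotation invariant. By the monotonicity formula, the function $G(\tau)=F(\Gamma)-F(\bar M_\tau)+e^{\beta\tau}$ is positive and increasing, and almost everywhere it satisfies
\[
\dot G\geq\|\phi\|_{L^2}^2+\beta e^{\beta\tau}\geq c\,G^{2q/(q+1)}.
\]
Hence $G\leq C|\tau|^{-(q+1)/(q-1)}$, and so
\[
\int_{2\tau}^\tau\|\phi\|_{L^2}\leq(|\tau|G(\tau))^{1/2}\leq C|\tau|^{-1/(q-1)}.
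\]
On every fixed ball we have $|\partial_\tau u|\leq C|\phi|$ for $\tau\ll0$. Summing over dyadic intervals gives \eqref{rate} with the $L^2$ norm in place of the supremum. Interior estimates for \eqref{pde} complete the proof.
\end{proof}

From now on $\Gamma=\R^k\times\Sigma^m$. By separation of variables,
\[
\cH_0=\bigoplus_{j\geq0}\mathcal{E}_j\otimes E_{j/2},
\]
where $\mathcal{E}_j$ is the space of Hermite polynomials of degree $j$ in $y$. The space $\cR$ is spanned by the rotation fields of $\Sigma$ and by the products of $\mathcal{E}_1$ with translation fields. We write $z=\sum_jz_j$ accordingly, and set $z_+=z-z_0$. For a symmetric $k\times k$-matrix $B$, let
\[
\mathcal{B}_B(z)=\int_\Gamma(|x|^2-2n)\sum_{i,j}B_{ij}\langle\partial_{y_i}z,\partial_{y_j}z\rangle .
\]

\begin{lemma}[Pohozaev type identity]\label{lem_poho}
For small $z\in\cH_0$ we have
\begin{equation}\label{poho}
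\mathcal{B}_B(z)+\langle V(z),h_Bx^\perp\rangle_\cH=O\big(|z||z_+|^2+|z||V(z)|+|z|^{J+1}\big).
\end{equation}
In particular, $\langle V_2(z),h_Bx^\perp\rangle_\cH=-\mathcal{B}_B(z)$. Moreover,
\begin{equation}\label{diag}
\mathcal{B}_I(z)=\sum_{j\geq1}\int_\Gamma(|\vartheta|^2-2m+4j-4)|\nabla_yz_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=h_B(y)\,x-(|x|^2-2n)By$, and let $e_1,\dots,e_k$ be the standard basis of $\R^k$. On any $n$-dimensional submanifold $M$, the two terms $2\langle x^\top,By\rangle$ in $\operatorname{div}_MY$ cancel. Since $\frac12\langle Y,x\rangle=nh_B-(|x|^2-2n)\tr B$, we obtain
\[
\operatorname{div}_MY-\tfrac12\langle Y,x\rangle=(|x|^2-2n)\sum_{i,j}B_{ij}\langle e_i^\perp,e_j^\perp\rangle .
\]
By the first variation formula, the Gaussian integral of the left hand side is $-\int_M\langle\phi,Y\rangle$.

On the graph of $u$ the vector $e_i+\partial_{y_i}u$ is tangent, so $e_i^\perp=-(\partial_{y_i}u)^\perp$. By uniqueness in \eqref{center}, the restrictions of $\Phi$ and $V$ to $E_0$ are the corresponding series of $\Sigma$. Hence $\Phi(z_0)$ is independent of $y$, and $\partial_{y_i}\Phi(z)=\partial_{y_i}z+O(|z||z_+|)$. Evaluating the identity at $u=\Phi(z)$ and using \eqref{pairing} gives \eqref{poho}.

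For \eqref{diag}, write $|x|^2-2n=(|y|^2-2k)+(|\vartheta|^2-2m)$. Cross terms between different $z_j$ vanish, by orthogonality in $\vartheta$ for the first summand and in $y$ for the second. Finally, $\partial_{y_i}z_j$ has Hermite degree $j-1$, and $\int_{\R^k}(|y|^2-2k)h^2=4l\int_{\R^k}h^2$ for $h\in\mathcal{E}_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cyl}]
(A) Let $\Sigma$ be rigid of order $q$, and take $J=2q$. Let $z\in\cH_0\cap\cR^\perp$ be small. Then $z_1=0$, so \eqref{positive} and \eqref{diag} give $\mathcal{B}_I(z)\geq c|z_+|^2$. By \eqref{poho},
\[
|z_+|^2\leq C|V(z)|+C|z|^{J+1}.
\]
Moreover, $c|z_0|^q\leq|V(z_0)|\leq|V(z)|+C|z_+|$. Together these give $|z|^{2q}\leq C|V(z)|$. If $E_0$ consists of rotation fields, then $z=z_+$, and the first estimate with $J=2$ shows rigidity of order $2$.

\medskip
(B) Take $J=3$, so that $f=f_3+f_4$. It is enough to show that
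\begin{equation}\label{criterion}
0\neq z\in\cH_0\cap\cR^\perp\ \text{ and }\ \nabla f_3(z)=0\quad\Longrightarrow\quad f_4(z)>0 .
\end{equation}
Indeed, suppose that $V=o(|z|^3)$ along a sequence $z\to0$ in $\cR^\perp$. Then $\nabla f=o(|z|^3)$ by \eqref{gradient}, and so $f_4=\langle z,\nabla f\rangle-3f=o(|z|^4)$ by \eqref{BL}. Any limit point of $z/|z|$ would violate \eqref{criterion}.

We normalize the Gaussian measure of $\Gamma$ to have mass one, and parametrize normal graphs by $(y,e^{s_1}\vartheta_1,e^{s_2}\vartheta_2)$. Let $\nabla_0,\nabla_1,\nabla_2$ be the gradients along the three factors, and set $s_0=0$. With $a,b\in\{1,2\}$ and $c\in\{0,1,2\}$, we have
\begin{gather*}
F=\int_\Gamma\exp\Big(\sum_ap_a\big(s_a-\tfrac12(e^{2s_a}-1)\big)\Big)\sqrt{\det(I+G)},\\
G_{ab}=2\sqrt{p_ap_b}\,\sum_ce^{s_a+s_b-2s_c}\langle\nabla_cs_a,\nabla_cs_b\rangle .
\end{gather*}
The quadratic and cubic parts are
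\begin{align}
F_2&=\sum_ap_a\int\big(|\nabla s_a|^2-s_a^2\big),\nonumber\\
F_3&=\sum_ap_a\int\Big(-\tfrac23s_a^3+2\sum_c(s_a-s_c)|\nabla_cs_a|^2\Big).\label{F3}
\end{align}
The neutral space is given by $\mathcal{L}s_a=-s_a$. That is, each $s_a$ is the sum of some $h_B(y)$ and of functions that are bilinear in two of the variables $y,\vartheta_1,\vartheta_2$. For such functions $\int s_a|\nabla s_a|^2=\frac12\int s_a^3$, so on $\cH_0$ we have
\begin{equation}\label{cubic}
-f_3=\sum_ap_a\int\Big(\tfrac13s_a^3-2\sum_{c=1,2}s_c|\nabla_cs_a|^2\Big).
\end{equation}
The rotation fields are spanned by the $y\vartheta_a$-terms in $s_a$ and by the pairs $(\psi/p_1,-\psi/p_2)$ with $\psi$ bilinear in $\vartheta_1,\vartheta_2$. So $z\in\cH_0\cap\cR^\perp$ has the form
\[
s_a=h_{B_a}+\xi_a+\sigma,\qquad\xi_1=\langle y,b_1\vartheta_2\rangle,\quad\xi_2=\langle y,b_2\vartheta_1\rangle,\quad\sigma=\langle\vartheta_1,D\vartheta_2\rangle,
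\]
for some matrices $B_a$, $b_a$ and $D$.

Assume that $\nabla f_3(z)=0$. We first show that only $\sigma$ can be nonzero. By Lemma \ref{lem_poho} (Pohozaev type identity) we have $\mathcal{B}_I(z)=0$. Since $|\vartheta|^2=2m$, \eqref{diag} gives $B_1=B_2=0$. Next we vary $s_1$ in \eqref{cubic}. We use parity, and that linear functions on either sphere satisfy $\int\langle\nabla l,\nabla l'\rangle=\frac12\int ll'$. The variations in the directions $h_B$ and $\psi=\langle\vartheta_1,D'\vartheta_2\rangle$ give, respectively,
\[
\int h_B\,(p_1\xi_1^2-p_2\xi_2^2)=0,\qquad\int\xi_1\xi_2\psi=0 .
\]
The first equation says that $b_1b_1^\top$ is a positive multiple of $b_2b_2^\top$, so $b_1$ and $b_2$ have the same range. The second says that $b_2^\top b_1=0$, so their ranges are orthogonal. Hence $b_1=b_2=0$.

Thus $s_1=s_2=\sigma$. We normalize $\int\sigma^2=1$ and set $K=\int\sigma^4$. Integration by parts gives $\int\sigma^2|\nabla_a\sigma|^2=K/6$ for $a=1,2$. Since $\det(I+G)=1+2m|\nabla\sigma|^2$, where $m=p_1+p_2$, the quartic part of $F$ is
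\[
F_4(z)=\Big(\frac{m^2}6-\frac m3\Big)K-\frac{m^2}2\int|\nabla\sigma|^4 .
\]
Because $V_2(z)=0$, equation \eqref{center} shows that $-f_4(z)$ is the critical value of
\[
w=(w_1,w_2)\longmapsto F_4(z)+DF_3(z)w+F_2(w).
\]
This function decouples over the eigenspaces of $\mathcal{L}$. Linear functions do not contribute, by parity, and neither does $\cH_0$. So the critical value is obtained by maximizing over constants and minimizing over the stable modes.

Set $\kappa_a=1/p_a$ and $\kappa=\kappa_1+\kappa_2\leq2$. Decompose $\sigma^2=1+P_1+P_2+P_3$, where $P_a$ is a quadratic harmonic in $\vartheta_a$ alone for $a=1,2$, and $P_3$ is a quadratic harmonic in both variables. Let $N_i=\int P_i^2$, and recall that $\mathcal{L}P_a=-(1+\kappa_a)P_a$ for $a=1,2$. By \eqref{F3}:
\begin{itemize}
\item for constant $w$ we have $DF_3(z)w+F_2(w)=-\sum_a(mw_a+p_aw_a^2)$, whose maximum is $m^2\kappa/4$;
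\item for the stable field $w_1=w_2=p_1P_1+p_2P_2$ we have $DF_3(z)w+F_2(w)=-m(p_1N_1+p_2N_2)$.
\end{itemize}
Moreover,
\[
|\nabla_1\sigma|^2=\tfrac12(\Delta_1\sigma^2+\sigma^2)=\tfrac12(1+P_2-\kappa_1P_1-\kappa_1P_3),
\]
and symmetrically for $\nabla_2$. This gives $\int|\nabla\sigma|^4\geq1+\frac14\kappa^2N_3$. Since $K=1+N_1+N_2+N_3$, it also turns $\int\sigma^2|\nabla_a\sigma|^2=K/6$ into
\begin{equation}\label{relations}
\begin{aligned}
2(1+N_2)&=(1+3\kappa_1)(N_1+N_3),\\
2(1+N_1)&=(1+3\kappa_2)(N_2+N_3).
\end{aligned}
\end{equation}
In particular,
\[
K=(1+N_2)\Big(1+\frac2{1+3\kappa_1}\Big)=(1+N_1)\Big(1+\frac2{1+3\kappa_2}\Big).
\]
So $N_1,N_2$ are ordered in the same way as $p_1,p_2$, and $p_1N_1+p_2N_2\geq\frac m2(N_1+N_2)$. Collecting terms, we find
\[
-\frac{f_4(z)}{m^2}\leq-\frac K{3m}-\frac13+\frac\kappa4-\frac{N_1+N_2}3+\frac{4-3\kappa^2}{24}N_3 .
\]
Adding the equations \eqref{relations} gives $(2+3\kappa)N_3=4+\sum_{a=1,2}(1-3\kappa_a)N_a$. The right hand side above therefore equals
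\[
-\frac K{3m}+\frac{\kappa(\kappa-2)}{4(2+3\kappa)}+\sum_{a=1,2}\Big(\frac{(4-3\kappa^2)(1-3\kappa_a)}{24(2+3\kappa)}-\frac13\Big)N_a .
\]
Since $\kappa\leq2$, $|4-3\kappa^2|\leq2(2+3\kappa)$ and $|1-3\kappa_a|\leq2$, all terms after the first are nonpositive. Hence $f_4(z)\geq mK/3>0$, which proves \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first part follows from Theorems \ref{thm_main}, \ref{thm_rate} and \ref{thm_cyl}, since in alternative (iii) we necessarily have $\alpha\geq\gamma$.

For the second part, alternatives (i) and (ii) give $Q=0$. In alternative (iii) we have $\alpha=1$, because $\Gamma$ is rigid of order $2$. Moreover, $\Psi\in\cH_0\cap\cR^\perp$ has the form $h_Qx^\perp$. Integrating $\dot z=\tau^{-2}V_2(\Psi)+o(\tau^{-2})$ from $-\infty$ gives $\Psi=V_2(\Psi)$.

Normalize the Gaussian measure on $\R^k$ to have mass one. Then $\int h_Qh_B=8\tr(QB)$, and since $\partial_{y_i}\Psi=2(Qy)_i\vartheta^\perp$ and $\vartheta^\perp=-2\vec H$, we get
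\[
\langle\Psi,h_Bx^\perp\rangle_\cH=8\tr(QB)\int_\Sigma|\vartheta^\perp|^2,\qquad\mathcal{B}_B(\Psi)=8b_\Sigma\tr(Q^2B)\int_\Sigma|\vartheta^\perp|^2 .
\]
By Lemma \ref{lem_poho} (Pohozaev type identity), these two quantities add up to zero for every $B$. Hence $Q=-b_\Sigma Q^2$. Since $b_\Sigma>0$ by \eqref{positive}, the eigenvalues of $Q$ lie in $\{0,-1/b_\Sigma\}$.
\end{proof}

\end{document}
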